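\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\PV}{$(\mathrm P_{V,\varepsilon})$}

\title[On the van der Waals--Allen--Cahn--Hilliard equation]{Many solutions for the volume constrained\\ van der Waals--Allen--Cahn--Hilliard equation\\ on domains of arbitrary topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count solutions of $-\eps^2\Delta u+W'(u)=\lambda$, $u\in H^1_0(\Omega)$, $\int_\Omega u=V$, where $W$ is an asymmetric double well potential. The lower bound of Benci, Nardulli and Piccione for small $V$ does not depend on $\eps$, and equals one if $\Omega$ is contractible. For the quartic potentials, and for an open and dense set of potentials, we raise it to $c\,\eps^{-N}$ on every bounded Lipschitz domain of $\R^N$, and to $c\,\eps^{-N-n(N-1)}$ on a smooth domain with $n$ boundary components. On smooth domains of dimension $2$, $3$ and $4$, the bound $c\,\eps^{-N}$ holds for every volume strictly between those of the two pure phases.
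\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Formulation of the problem}
Let $\Omega\subset\R^N$, $N\ge2$, be a bounded Lipschitz domain, and let $W\in C^3(\R)$. Given $V\in\R$ and $\eps>0$, Problem \PV\ asks for $u\in H^1_0(\Omega)\cap L^\infty(\Omega)$ and $\lambda\in\R$ with
\begin{equation}\label{eq:P}
-\eps^2\Delta u+W'(u)=\lambda,\qquad\int_\Omega u=V.
\end{equation}
Benci, Nardulli and Piccione \cite{BNP} studied it for \emph{asymmetric} potentials:
\begin{gather}
W(0)=W'(0)=0<W''(0),\label{eq:W1}\\
W(s_0)=\min W<0\quad\text{for some }s_0>0.\label{eq:W2}
\end{gather}
The model is the quartic
\begin{equation}\label{eq:quartic}
W(s)=s^2(s-s_1)(s-s_2),\qquad0<s_1<s_2.
\end{equation}
They also assume that $W'>0$ just to the right of $s_0$ and that $W$ has subcritical growth. For small $V>0$ and small $\eps$, \cite[Theorem 1.3]{BNP} gives one solution if $\Omega$ is contractible, and $\cat(\Omega)+1$ solutions otherwise. If all solutions are nondegenerate it gives $2P_1(\Omega)-1$, where $P_1$ is the sum of the Betti numbers.

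Bounds of the same kind were later obtained on closed manifolds \cite{BNOP} and on manifolds with boundary \cite{CNOOP}; see the survey \cite{ANP}. None of them grows as $\eps\to0$. Under Neumann conditions, solutions with any fixed number of spikes are known \cite{BF,WW}. For the Dirichlet problem \eqref{eq:P} on a general domain we know of no earlier unbounded estimate.

\subsection{The limit problem and its linearization}
\begin{definition}
Assume \eqref{eq:W1}. A \emph{ground state} is a positive, radially decreasing solution $w_0$ of $-\Delta w_0+W'(w_0)=0$ in $\R^N$ which vanishes at infinity. It is \emph{nondegenerate} if the kernel of $-\Delta+W''(w_0)$ in $L^2(\R^N)$ is spanned by $\partial_1w_0,\dots,\partial_Nw_0$.
\end{definition}
Our first theorem assumes that
\begin{equation}\label{eq:ND}
W\text{ has at least one nondegenerate ground state.}
\end{equation}
This holds for \eqref{eq:quartic} in every dimension, and for an open and dense set of potentials satisfying \eqref{eq:W1} and \eqref{eq:W2} (Proposition~\ref{prop:generic}).

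\subsection{Statement of the multiplicity results}
\begin{theorem}\label{thm:A}
Assume \eqref{eq:W1} and \eqref{eq:ND}. There exist $V_0,\eps_0,c>0$ such that, whenever $|V|\le V_0$ and $0<\eps\le\eps_0$, Problem \PV\ has:
\begin{itemize}
\item at least $c\,\eps^{-N}$ distinct solutions;
\item at least $c\,\eps^{-N-n(N-1)}$ distinct solutions, if $\partial\Omega$ is smooth and has $n$ connected components.
\end{itemize}
\end{theorem}
By Alexander duality $n=1+\beta_{N-1}(\Omega)$, so a Betti number of $\Omega$ now appears in the exponent. On a smooth contractible domain the bound is $c\,\eps^{1-2N}$. The solutions are distinguished by their numbers of spikes in the interior and along each boundary component.

The second theorem removes the smallness of $V$. Instead of \eqref{eq:W1} and \eqref{eq:ND}, we assume that there are $s_-<0<s_+$ and an affine function $W_*$ such that
\begin{equation}\label{eq:tangent}
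W=W_*,\quad W'=W_*',\quad W''>0\quad\text{at }s_\pm,\qquad W>W_*\quad\text{on }\left]s_-,s_+\right[.
\end{equation}
If $W$ is superlinear and satisfies \eqref{eq:W1} and \eqref{eq:W2}, then $0$ lies in a maximal open interval on which $W$ exceeds its convex envelope. In that case \eqref{eq:tangent} only asks that $W''>0$ at the endpoints. It holds for \eqref{eq:quartic}. Let $\Theta_N$ be the maximal density of a packing of $\R^N$ by equal balls.

\begin{theorem}\label{thm:B}
Assume \eqref{eq:tangent} and let $\partial\Omega$ be smooth. Let $V=\big((1-\theta)s_-+\theta s_+\big)|\Omega|$, where $0<\theta<1$ and $\min\{\theta,1-\theta\}<\Theta_N$. Then there is $c>0$ such that Problem \PV\ has at least $c\,\eps^{-N}$ distinct solutions for all small $\eps$.

In particular, for $N=2,3,4$ this holds for every $V\in\left]s_-|\Omega|,s_+|\Omega|\right[$.
\end{theorem}
The last claim follows because the lattice packings $A_2$, $A_3$, $D_4$ have densities $\pi/\sqrt{12}$, $\pi/\sqrt{18}$, $\pi^2/16$, all larger than $\frac12$.

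\subsection{A discussion of the assumptions}
Neither theorem needs a growth condition, a topological hypothesis, or nondegeneracy of the solutions. On the other hand, we require $W\in C^3$ and one of \eqref{eq:ND}, \eqref{eq:tangent}, so some exceptional potentials allowed in \cite{BNP} are left out. The case $s_-=0$ of two wells of equal depth, treated in \cite{CNOOP}, is not covered either. We do not claim that our exponents are optimal. We expect exponentially many solutions, for all $\theta\in\left]0,1\right[$ and all $N\ge2$, but we have not proved this.

The solutions of Theorem~\ref{thm:A} have $\lambda<0$, and in general this cannot be avoided. For \eqref{eq:quartic}, a solution with $V>0$ and $\lambda\ge0$ is positive by the maximum principle, so on a ball it is radially decreasing \cite{GNN1}. When $\lambda<0$, the spikes stand on a negative constant, and about $\eps^{-N}$ of them are needed to reach a positive volume. All our estimates must therefore be uniform in the number of spikes.

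\subsection{The variational framework}
Put $D=\eps^{-1}\Omega$ and $\gamma=\eps^{-N}V$. After rescaling, \eqref{eq:P} reads
\begin{equation}\label{eq:resc}
-\Delta u+W'(u)=\lambda
\end{equation}
with $u\in H^1_0(D)$ and $\int_Du=\gamma$. Its solutions are the critical points $(u,\lambda)$ of $J(u)+\lambda\gamma$, where
\[
J(u)=\int_D\tfrac12|\nabla u|^2+W(u)-\lambda u.
\]
We reduce $J$ to a function of the positions of the spikes and maximize it. This scheme is due to Gui and Wei \cite{GW}. For the Lin--Ni--Takagi Neumann problem, it was pushed to $(\eps|\log\eps|)^{-N}$ spikes by Lin, Ni and Wei \cite{LNW}, and to $\eps^{-N}$ spikes by Ao, Wei and Zeng \cite{AWZ}. From \cite{AWZ} we take the idea of comparing $k$ with $k-1$ spikes. We carry out the comparison with pointwise maxima and minima, in the manner of Cerami, Passaseo and Solimini \cite{CPS}. This needs no expansion of the interaction, and so it applies to Lipschitz domains and to densely packed large droplets. Spikes over a Dirichlet boundary layer appear in the work of Dancer and Yan \cite{DY} on the Lazer--McKenna conjecture; see \cite{FW} for a related half-space problem. Large radial droplets are classical, see for instance \cite{AF,LRN}.

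\section{Notation and preliminary facts}
\subsection{Notations}
We write $u\vee v=\max\{u,v\}$, $u\wedge v=\min\{u,v\}$, $d(x)=\dist(x,\R^N\setminus D)$ and $\omega_N=|B_1|$. The norm $\|\cdot\|$ is that of $H^1$, while orthogonality always refers to $L^2$. Functions in $H^1_0(D)$ are extended by zero. We set
\[
q[u,v]=\int_0^1W''\big(v+s(u-v)\big)\,\mathrm ds.
\]
Our solutions take values in a compact interval that is known in advance. Changing $W$ outside it, we may assume that $W''$ and $W'''$ are bounded.

Given $m$ with $W''(m)>0$, put
\[
\lambda=W'(m),\qquad G(s)=W(s)-W(m)-\lambda(s-m),\qquad j(u)=\tfrac12|\nabla u|^2+G(u).
\]
Then $J(u)-\int_Dj(u)$ does not depend on $u$. We use the following known facts.

\begin{theorem}[\cite{BGK,BL,GNN2}]\label{thm:BL}
If $G'(\bar m)=0>G(\bar m)$ for some $\bar m>m$, then \eqref{eq:resc} has a radial solution $U$ in $\R^N$ with $m<U<\bar m$ and $U\to m$ at infinity. Every radial solution $U=m+w$ with $w>0$ and $w\to0$ satisfies $w'<0$ for $r>0$. Moreover, with $\mu=\sqrt{W''(m)}$, the functions $w$, $-w'/\mu$ and $w''/\mu^2$ are asymptotic to the same positive multiple of $r^{-(N-1)/2}e^{-\mu r}$.
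\end{theorem}

\subsection{Profiles and backgrounds}
In the rest of this section and in Section~\ref{sec:aux} we fix $0<\kappa<1$, $K\ge2/\kappa$ and $1\le\rho\le K$, and we assume the following.
\begin{itemize}
\item[(H1)] $|m|\le1/\kappa$, $W''(m)\ge\kappa$, and $U=m+w$ is a radial solution of \eqref{eq:resc} in $\R^N$ with $0<w\le1/\kappa$. Moreover $w\ge1/K$ for $|x|\le\rho+1$, and $w\le Ke^{-\kappa(|x|-\rho)}$ for $|x|\ge\rho$.
\item[(H2)] There is a radial $\zeta\in C^3_c(B_\rho)$ with $\|\zeta\|_{C^3}\le K$ and $|\int w\Delta\zeta|\ge1/K$. There is a finite dimensional space $Y\subset C^1_c(B_\rho)$ of radial functions, on which $\|\phi\|_\infty\le K\|\phi\|_{L^2}$. The form $Q(\phi)=\int_{\R^N}|\nabla\phi|^2+W''(U)\phi^2$ satisfies
\[
Q(\phi)\le-\tfrac1K\|\phi\|^2\ \text{ if }\phi\in Y,\qquad
Q(\phi)\ge\tfrac1K\|\phi\|^2+\kappa\int_{|x|>\rho}\phi^2\ \text{ if }\phi\perp Y,\,\nabla\zeta.
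\]
\item[(H3)] $b$ solves \eqref{eq:resc} in $D$, vanishes on $\partial D$, and satisfies $m\le b\le0$ and $b-m\le Ke^{-\kappa d}$. Moreover $G(s)\ge\kappa(s-m)^2$ on $[m,0]$, and
\begin{equation}\label{eq:stable}
\int_D|\nabla\phi|^2+W''(b)\phi^2\ge\kappa\|\phi\|^2\qquad\text{for all }\phi\in H^1_0(D).
\end{equation}
\end{itemize}
Put $\mathcal E=\int_{\R^N}j(U)$. The letters $C,c$ denote positive constants that depend only on $N$, $W$ and $\kappa$. The dependence on $K$ is displayed because it matters for Theorem~\ref{thm:B}.

A finite set $X=\{x_1,\dots,x_k\}$ \emph{has gap} $g$ if
\begin{equation}\label{eq:gap}
d(x_i)\ge\rho+g,\qquad|x_i-x_{i'}|\ge2\rho+g\quad(i\ne i').
\end{equation}
It is \emph{admissible} if it has gap $g_0=C_0\log K$, where $C_0=C_0(N,W,\kappa)$ is large enough for the arguments below. The balls $B_\rho(x_i)$ are its \emph{cores}. We write $w_i,U_i,\zeta_i,Y_i$ for the translates centered at $x_i$, and we set
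\[
\bar u_X=b+\sum_iw_i,\qquad H_X=\big\{\phi\in H^1_0(D):\phi\perp\nabla\zeta_i\ \forall i\big\}=Y_X\oplus Z_X,
\]
where $Y_X=\bigoplus_iY_i$ and $Z_X=H_X\cap Y_X^\perp$.

If $X$ has gap $g\ge g_0$, choose smooth $\chi_0,\dots,\chi_k\ge0$ with $\sum\chi_i^2=1$ and $|\nabla\chi_i|+|D^2\chi_i|\le C/g$, such that for $i\ge1$ we have $\chi_i=1$ on $B_{\rho+g/4}(x_i)$ and $\supp\chi_i\subset B_{\rho+g/2}(x_i)$. Summing the exponential tails in (H1) and (H3) gives
\begin{equation}\label{eq:tails}
|\bar u_X-U_i|\le K^Ce^{-cg}\ \text{ on }\supp\chi_i\ (i\ge1),\qquad|\bar u_X-b|\le K^Ce^{-cg}\ \text{ on }\supp\chi_0.
\end{equation}

\subsection{Linear theory}
\begin{lemma}\label{lem:lin}
Let $X$ be admissible, let $\|q-W''(\bar u_X)\|_\infty\le\frac1{4K}$, and let $Q_q(\phi)=\int_D|\nabla\phi|^2+q\phi^2$.
\begin{itemize}
\item[(a)] $Q_q\le-\frac1{2K}\|\cdot\|^2$ on $Y_X$, and $Q_q\ge\frac1{2K}\|\cdot\|^2$ on $Z_X$.
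\item[(b)] For $h\in H^{-1}(D)$ and $\xi\in(\R^N)^k$, the problem
\begin{equation}\label{eq:lin}
-\Delta\phi+q\phi=h+\sum_ia_i\cdot\nabla\zeta_i,\qquad\int\phi\,\nabla\zeta_i=\xi_i
\end{equation}
has a unique solution $(\phi,a)\in H^1_0(D)\times(\R^N)^k$, and $\|\phi\|+|a|\le K^C(\|h\|_{H^{-1}}+|\xi|)$.
\item[(c)] There is $\alpha=K^{-C}$ such that, if $h$ is also bounded, then for every $z\in\R^N$
\begin{multline*}
\|\phi\|_{H^1(B_1(z))}+\|\phi\|_{L^\infty(B_1(z))}+\max_{|x_i-z|\le\rho+2}|a_i|\\
\le K^C\Big(\sup_xe^{-\alpha|x-z|}|h(x)|+\max_ie^{-\alpha|x_i-z|}|\xi_i|\Big).
\end{multline*}
\end{itemize}
\end{lemma}
\begin{proof}
(a) By \eqref{eq:tails}, $q$ is within $\frac1{2K}$ of $W''(U_i)$ on $\supp\chi_i$, and of $W''(b)$ on $\supp\chi_0$. This gives the claim on $Y_X$. Let $\phi\in Z_X$, and let $D'$ be the complement of the cores. Applying (H2) to $\chi_i\phi$ and \eqref{eq:stable} to $\chi_0\phi$, we get
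\[
Q_q(\phi)=\sum_{i\ge0}\Big(Q_q(\chi_i\phi)-\int|\nabla\chi_i|^2\phi^2\Big)
\ge\frac1{2K}\sum_{i\ge0}\|\chi_i\phi\|^2+\Big(\frac\kappa2-\frac C{g_0^2}\Big)\int_{D'}\phi^2\ge\frac{\|\phi\|^2}{2K}.
\]

(b) The components of the $\nabla\zeta_i$ are mutually orthogonal, and by (H2) their $L^2$ norms are at least $K^{-C}$. Subtracting a combination of them from $\phi$, we reduce to $\xi=0$. For $\phi=\phi_Y+\phi_Z\in H_X$,
\[
Q_q(\phi,\phi_Z-\phi_Y)=Q_q(\phi_Z)-Q_q(\phi_Y)\ge\tfrac1{2K}\|\phi\|\,\|\phi_Z-\phi_Y\|.
\]
Hence the symmetric form $Q_q$ defines an isomorphism $H_X\to H_X^*$ whose inverse has norm at most $2K$. The bound for $a$ follows by testing with $\sum a_i\cdot\nabla\zeta_i$.

(c) Let $\omega=e^{-2\alpha|x-z|}$, $\tilde\phi=\omega\phi$ and $\tilde a_i=\omega(x_i)a_i$. We have $|\nabla\omega|\le2\alpha\omega$, and $\omega=\omega(x_i)(1+O(\alpha\rho))$ on the $i$-th core. So $(\tilde\phi,\tilde a)$ solves \eqref{eq:lin} with data $\omega h$ and $\omega(x_i)\xi_i$, up to errors of norm at most $\alpha K^C(\|\tilde\phi\|+|\tilde a|)$. By (b), these errors are absorbed if $\alpha=K^{-C}$ with $C$ large. This proves the bounds for the $H^1$ norm and for $a_i$. The $L^\infty$ bound follows from the local boundedness of subsolutions \cite[Theorem 8.17]{GT}, applied to $|\phi|$ extended by zero.
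\end{proof}

The proof does not need $D$ to be bounded. It applies to a half-space, and to $D=\R^N$ with $b\equiv m$. For $X=\emptyset$ it uses only \eqref{eq:stable}.

\begin{lemma}\label{lem:cont}
Suppose that \textup{(H1)} and \textup{(H2)} hold for $\lambda=\lambda_1$. Then $(m,w)$ extends to a $C^1$ family on $|\lambda-\lambda_1|\le K^{-C}$. This family satisfies \textup{(H1)} and \textup{(H2)} with the same $\rho,\zeta,Y$, and with $(c,K^C)$ in place of $(\kappa,K)$. Moreover
\[
|\partial_\lambda w|\le K^C\min\{1,e^{-c(|x|-\rho)}\},\qquad\mathcal E'(\lambda)=-\int w.
\]
\end{lemma}
\begin{proof}
Define $m(\lambda)$ by $W'(m)=\lambda$. Apply Lemma~\ref{lem:lin} with $D=\R^N$, $X=\{0\}$, $\xi=0$ and radial $h$. By uniqueness, $\phi$ is radial and $a=0$. Thus, on radial functions, $-\Delta+W''(U)$ has an inverse $L^2\cap L^\infty\to H^1\cap L^\infty$ of norm at most $K^C$. The implicit function theorem gives the family, with $\|\partial_\lambda w\|_\infty\le K^C$. So (H2) and the lower bound on $B_{\rho+1}$ persist.

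We have $q[m+w,m]\ge\kappa/2$ where $w<0$, and also where $|x|\ge\rho+C\log K$. The maximum principle then gives $w>0$, and exponential barriers give the decay of $w$ and $\partial_\lambda w$. Finally, $\mathcal E'=\int\big((W'(U)-\lambda)m'-w\big)$ and $\int(W'(U)-\lambda)=\int\Delta w=0$.
\end{proof}

\section{The auxiliary problem}\label{sec:aux}
\subsection{The auxiliary problem $(\mathrm P_X)$}
For admissible $X$ we look for $u\in b+H^1_0(D)$ and $a\in(\R^N)^k$ with
\begin{equation}\tag{$\mathrm P_X$}
-\Delta u+W'(u)-\lambda=\sum_ia_i\cdot\nabla\zeta_i,\qquad\int u\,\nabla\zeta_i=0.
\end{equation}
We say that $u$ is \emph{close to} $X$ if $\|u-\bar u_X\|_\infty\le\big(4K(1+\|W'''\|_\infty)\big)^{-1}$. If $u$ and $v$ are close to $X$, then Lemma~\ref{lem:lin} applies to $q[u,v]$.

\begin{proposition}\label{prop:red}
Problem $(\mathrm P_X)$ has a unique solution $u_X$ close to $X$. Put $F(X)=J(u_X)$. If $X$ has $k$ points and gap $g\ge g_0$, then
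\begin{gather}
\|u_X-\bar u_X\|_\infty+\max_i|a_i|\le K^Ce^{-cg},\label{eq:sup}\\
|F(X)-F(\emptyset)-k\mathcal E|\le kK^Ce^{-cg}.\label{eq:en}
\end{gather}
\end{proposition}
\begin{proof}
Uniqueness follows from Lemma~\ref{lem:lin}(b). The function $u^0=b+\sum_{i\ge1}\chi_i(U_i-b)$ is radial on each core, so it satisfies the constraints. The error $S=-\Delta u^0+W'(u^0)-\lambda$ is supported in the annuli $\rho+g/4\le|x-x_i|\le\rho+g/2$. There $|S|\le K^Ce^{-cg}$, by (H1), (H3) and interior gradient estimates.

Map $\phi$ to the solution of \eqref{eq:lin} with $q=W''(u^0)$, $\xi=0$ and
\[
h=-S-\big(W'(u^0+\phi)-W'(u^0)-W''(u^0)\phi\big).
\]
By Lemma~\ref{lem:lin}, this map preserves a set $\{\phi\in H_X:\|\phi\|_\infty\le K^Ce^{-cg}\}$, and it is a contraction there for the norm of $H^1\cap L^\infty$. Its fixed point gives $u_X=u^0+\phi$ and \eqref{eq:sup}.

Lemma~\ref{lem:lin}(b) with $q[u_X,u^0]$ gives $\|\phi\|^2\le kK^Ce^{-cg}$. Since $J'(u_X)\phi=0$, we have $|J(u^0)-J(u_X)|\le C\|\phi\|^2$. Each ball $B_{\rho+g/2}(x_i)$ contributes $\mathcal E+O(K^Ce^{-cg})$ to $J(u^0)-J(b)$, and $u_\emptyset=b$. This proves \eqref{eq:en}.
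\end{proof}

In our applications $w$ and $b$ depend continuously on $\lambda$ in $L^\infty$. By the implicit function theorem, $(u_X,a)$ is then a $C^1$ function of $(X,\lambda)$. Let $A_i=\int u_XD^2\zeta_i$. Differentiating the constraints gives $\int\dot u_X\nabla\zeta_i=A_i\dot x_i$, and hence
\begin{equation}\label{eq:grad}
\nabla_{x_i}F=A_ia_i,\qquad\partial_\lambda F=-\int_Du_X.
\end{equation}
In particular $F$ is of class $C^2$. Since $\int UD^2\zeta=\frac1N(\int w\Delta\zeta)\,\mathrm{Id}$, each $A_i$ is invertible by (H2) and \eqref{eq:sup}. Therefore \emph{every critical point $(X,\lambda)$ of $F+\lambda\gamma$ gives a solution of} \PV.

We write $u_y=u_{\{y\}}$ and $f(y)=F(\{y\})-F(\emptyset)$.

\subsection{Locality}
\begin{lemma}\label{lem:loc}
\textup{(a)} Let $X$ be admissible, $X'\subset X$ and $L=\dist(z,X\setminus X')$. Then $u_X-u_{X'}$ has norm at most $K^Ce^{-\alpha L}$ in $H^1(B_1(z))\cap L^\infty(B_1(z))$. If $z\in X'$, the same bound holds for the difference of the two multipliers at $z$.

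\textup{(b)} If $y\notin X$ and $X\cup\{y\}$ is admissible, then
\[
|F(X\cup\{y\})-F(X)-f(y)|\le K^Ce^{-\alpha\dist(y,X)/4}.
\]
\end{lemma}
\begin{proof}
(a) Let $B$ be the union of the balls $B_{\rho+g_0}(x)$, $x\in X\setminus X'$. Put $q=W''(u_{X'})$ on $B$ and $q=q[u_X,u_{X'}]$ elsewhere. By \eqref{eq:sup}, Lemma~\ref{lem:lin} applies to $X'$ and $q$. The difference $u_X-u_{X'}$ solves \eqref{eq:lin} with $\xi=0$, $|h|\le K^C$ and $h=0$ outside $B$. Now use Lemma~\ref{lem:lin}(c).

(b) We must estimate the integral of $j(u_{X\cup\{y\}})-j(u_X)-j(u_y)+j(b)$. By Caccioppoli's inequality, the four functions are bounded by $K^C$ in $H^1(B_1(z))$. We can pair the four terms in two ways and use (a). This bounds the $L^1(B_1(z))$ norm of the integrand by $K^C\exp(-\alpha\max\{|z-y|,\dist(z,X)\})$. The maximum is at least $\frac12|z-y|+\frac14\dist(y,X)$. Integrating in $z$ gives the claim.
\end{proof}

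\subsection{Attraction}
\begin{lemma}\label{lem:saddle}
There is $C_1=C_1(N,W,\kappa)$ with the following property. Let $X$ be admissible, and let $v\in H_X$ satisfy $\|v-\bar u_X\|_\infty\le K^{-C_1}$. Suppose that, on the $i$-th core, $-\Delta v+W'(v)-\lambda$ is a combination of the components of $\nabla\zeta_i$, for every $i$. Then $F(X)\le J(v)$.
\end{lemma}
\begin{proof}
Write $v-u_X=\phi_Y+\phi_Z$. By (H2), $\|\phi_Y\|_\infty\le K^C\|v-u_X\|_\infty$. So, if $C_1$ and then $C_0$ are large, the functions $u_X$, $v$ and $u_X+\phi_Z=v-\phi_Y$ are close to $X$. By Lemma~\ref{lem:lin}(a), $J$ is convex on the segment from $u_X$ to $u_X+\phi_Z$, and concave on the segment from $v$ to $v-\phi_Y$. We have $J'(u_X)\phi_Z=0$. We also have $J'(v)\phi_Y=0$, because $\phi_Y$ is supported in the cores and is radial on each. Hence $J(u_X)\le J(v-\phi_Y)\le J(v)$.
\end{proof}

Since $\Omega$ is Lipschitz, there is $c_\Omega\in\left]0,1\right]$ such that $|B_1(p)\setminus D|\ge c_\Omega$ for all $p\in\partial D$ and $\eps\le1$.

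\begin{proposition}\label{prop:attr}
Let $y\notin X$ and let $X\cup\{y\}$ be admissible.
\begin{itemize}
\item[(a)] $F(X\cup\{y\})\le F(X)+f(y)$. If $x\in X$ and the segment $[x,y]$ has distance at least $1$ from $\partial D$ and from the cores of $X\setminus\{x\}$, then
\[
F(X\cup\{y\})\le F(X)+f(y)-e^{-C(|x-y|-2\rho)}.
\]
\item[(b)] If $Ke^{-\kappa(d(y)-\rho)}<-m$, then $f(y)\le\mathcal E-c_\Omega\,e^{-C(d(y)-\rho)}$.
\end{itemize}
\end{proposition}
\begin{proof}
(a) By (H1) and \eqref{eq:sup}, the function $u_X\vee u_y$ equals $u_X$ on the cores of $X$ and $u_y$ on the core of $y$. It is within $K^Ce^{-cg_0}$ of $\bar u_{X\cup\{y\}}$ in $L^\infty$. Likewise $u_X\wedge u_y$ is within $K^Ce^{-cg_0}$ of $b$. So Lemma~\ref{lem:saddle} and \eqref{eq:stable} give
\begin{align*}
F(X\cup\{y\})\le J(u_X\vee u_y)&=J(u_X)+J(u_y)-J(u_X\wedge u_y)\\
&\le F(X)+f(y)-\tfrac\kappa4\|u_X\wedge u_y-b\|^2.
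\end{align*}

It remains to bound the last norm from below. Outside the cores of $X$, the function $v=u_X-b$ solves $-\Delta v+q[u_X,b]v=0$. The set $\{v<0\}$ misses these cores, and $|v|\le K^Ce^{-cg_0}$ on it. Testing with $v^-$ and using \eqref{eq:stable}, we get $v\ge0$. At the point of $[x,y]$ at distance $\rho+1$ from $x$ we have $v\ge\frac1{2K}$. Harnack's inequality along the segment, together with $|x-y|-2\rho\ge\log K$, gives $v\ge e^{-C(|x-y|-2\rho)}$ on the ball of radius $\frac14$ about the midpoint. The same bound holds for $u_y-b$, which proves (a).

(b) Here we write $U$ for $U(\cdot-y)$. By assumption $m<U<0$ outside $D$, so $v=U\vee b$ belongs to $H^1_0(D)$. It equals $U$ on the core, and $|v-\bar u_{\{y\}}|=(U-m)\wedge(b-m)\le Ke^{-\kappa g_0/2}$. Lemma~\ref{lem:saddle} gives
\[
f(y)\le\int_D\big(j(U\vee b)-j(b)\big)=\int_D\big(j(U)-j(U\wedge b)\big)\le\mathcal E-\kappa\int_{\R^N\setminus D}(U-m)^2.
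\]
In the last step we used that $G(s)\ge\kappa(s-m)^2$ on $[m,0]$. Let $p\in\partial D$ be a point nearest to $y$. By Harnack's inequality, $U-m\ge e^{-C(d(y)-\rho)}$ on $B_1(p)$, and (b) follows.
\end{proof}

\section{Proof of the main results}
\subsection{Small volumes: the setting}
Let $w_0$ be a nondegenerate ground state. Put $\mu=\sqrt{W''(0)}$ and $M=\int w_0$. The essential spectrum of $-\Delta+W''(w_0)$ is $[\mu^2,\infty[$. Since $w_0'<0$, this operator is nonnegative on spherical harmonics of degree at least one. So its negative eigenspace is finite dimensional and radial. Approximate a basis of this eigenspace, and $w_0$ itself, in $H^1$ by radial test functions. This gives $Y$ and $\zeta$ such that (H1) and (H2) hold for $\lambda=m=0$, with suitable $\kappa,K,\rho$. We take $\rho$ so large that $w_0(\rho)<w_0(0)/4$. Lemma~\ref{lem:cont} extends (H1) and (H2) to small $|m|$.

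For small $m<0$ we have $W''\ge\mu^2/2$ on $[m,0]$, and the constants $m$ and $0$ are a subsolution and a supersolution. So there is a unique solution $b$ with values in $[m,0]$ that vanishes on $\partial D$. It depends continuously on $m$. Exponential barriers on the balls $B_{d(x)}(x)$ give its decay, and (H3) holds.

From now until the end of Section~\ref{sub:proofA}, the constants $\kappa,K,\rho$ are fixed and absorbed in $C,c$. We choose first a small $\delta>0$ and then a small $\eps$. Set
\[
\Lambda=\{W'(m):-1.2\,\delta\le m\le-\delta\},\qquad g=\log^2(1/\delta),\qquad V_0=0.04\,\delta\,|\Omega|.
\]

\subsection{Spikes near the boundary}
Let $H=\{x_N>0\}$ and $\mathbf n=(0,\dots,0,1)$. The construction of $u_y$ and Lemma~\ref{lem:loc}(a) apply to $D=H$. For $u=u_{t\mathbf n}$, put $f_H(t)=\int_H\big(j(u)-j(b)\big)$.

\begin{lemma}\label{lem:half}
For small $\delta$ there is an interval $T=[t_-,t_+]$, with $t_\pm\sim\mu^{-1}\log(1/\delta)$, such that for all $\lambda\in\Lambda$
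\[
f_H'(t_-)\le-c\delta^2,\qquad f_H'(t_+)\ge c\delta^2,\qquad f_H''\ge c\delta^2\ \text{ on }T.
\]
\end{lemma}
\begin{proof}
By uniqueness, $b$ depends only on $x_N$. So $\frac12b'^2=G(b)$, and $\beta:=-b'(0)\sim\mu|m|$. Let $v=u-b$ and $\psi=\partial_Nv|_{\partial H}$. The field $j(u)\mathbf n-\partial_Nu\,\nabla u$ vanishes when $u$ is replaced by $b$, so it decays exponentially. Its divergence is $(a_1\cdot\nabla\zeta_1)\partial_Nu$. By \eqref{eq:grad},
\begin{equation}\label{eq:force}
f_H'(t)=-\int_H(a_1\cdot\nabla\zeta_1)\,\partial_Nu=\int_{\partial H}\big(\beta\psi-\tfrac12\psi^2\big).
\end{equation}

We now let $t\to\infty$ with $|m|\le e^{-\mu t}$. Put $w^\pm=w_0(\cdot\mp t\mathbf n)$, $v^0=w^+-w^-$ and $\phi=v-v^0\in H^1_0(H)$. In $H$ we have $w^-\le\min\{w^+,Ce^{-\mu t}\}$. The function $\phi$ solves \eqref{eq:lin} with $q=q[u,b+v^0]$ and
\[
h=v^0\int_0^1\big(W''(w^-+sv^0)-W''(b+sv^0)\big)\,\mathrm ds,\qquad\xi=\int(w^--b)\nabla\zeta_1.
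\]
These data satisfy
\begin{equation}\label{eq:data}
|h|\le Ce^{-\mu t}w^+,\qquad|\xi|\le Ce^{-\mu t}.
\end{equation}
Hence $\|\phi\|_\infty+|a_1|\le Ce^{-\mu t}$, and so $|u-w^+|\le Ce^{-\mu t}$. With a dot denoting $\partial_t$, the function $\dot\phi$ solves \eqref{eq:lin} with $q=W''(u)$ and
\begin{align*}
h&=\big(W''(w^+)-W''(u)\big)\dot w^+-\big(W''(w^-)-W''(u)\big)\dot w^--a_1\cdot\nabla\partial_N\zeta_1,\\
\xi&=\int(u-w^+)\nabla\partial_N\zeta_1+\int\dot w^-\nabla\zeta_1.
\end{align*}
Since $|\dot w^\pm|\le Cw^\pm$, these data also satisfy \eqref{eq:data}, and $\|\dot\phi\|_\infty\le Ce^{-\mu t}$.

Let $r=|x-t\mathbf n|$. Both potentials $q$ exceed $\mu^2/2$ for $r\ge C$. Comparison with $e^{-\mu r/2}$ gives $|\phi|+|\dot\phi|\le Ce^{-\mu t-\mu r/2}$. Boundary gradient estimates give the same bound for $\nabla\phi$ and $\nabla\dot\phi$ on $\partial H$. There we also have $\partial_Nv^0=-2w_0'(r)t/r$. So, by Theorem~\ref{thm:BL}, there is $A>0$ such that for $z\in\R^{N-1}$
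\[
t^{\frac{N-1}2}e^{\mu t}\,(\psi,\dot\psi)(\sqrt t\,z)\longrightarrow Ae^{-\mu|z|^2/2}\,(1,-\mu),
\]
and the left side is bounded by $Ce^{-c|z|}$. We insert this in \eqref{eq:force} and in its derivative. For some constants $A_1,A_2>0$ we obtain
\begin{gather*}
f_H'=S_1-S_2+o(S_1+S_2),\qquad f_H''=\mu(2S_2-S_1)+o(S_1+S_2),\\
S_1=A_1|m|e^{-\mu t},\qquad S_2=A_2\,t^{-\frac{N-1}2}e^{-2\mu t}.
\end{gather*}
Let $t_-$ and $t_+$ be the points where $A_2t^{-(N-1)/2}e^{-\mu t}$ equals $2A_1\delta$ and $0.9A_1\delta$ respectively. On $T$ we then have $|m|\le e^{-\mu t}$, $S_1\ge c\delta^2$ and $\frac34\le S_2/S_1\le2$. The ratio $S_2/S_1$ is at least $\frac53$ at $t_-$ and at most $0.9$ at $t_+$. The lemma follows.
\end{proof}

Call $(X,P)$ a \emph{separated pair} if $X=\{x_1,\dots,x_k\}\subset\{d\ge g\}$, $P=\{p_1,\dots,p_l\}\subset\partial D$, and the points of $X\cup P$ have mutual distances at least $g$. If $\partial\Omega$ is not smooth we only allow $P=\emptyset$. For $\mathbf t\in T^l$ put $y_s=p_s+t_s\nu(p_s)$, where $\nu$ is the inner normal, and
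\[
F(X,P,\mathbf t)=F(X\cup\{y_1,\dots,y_l\}).
\]
This set is admissible. Since $t_+\ll g$, its points have mutual distances at least $0.9g$.

\begin{lemma}\label{lem:wall}
Let $\partial\Omega$ be smooth and let $\delta$ be small. As $\eps\to0$, the functions $t\mapsto f(p+t\nu(p))$ converge to $f_H$ in $C^2(T)$, uniformly for $p\in\partial D$ and $\lambda\in\Lambda$. For small $\eps$ and every separated pair, $F(X,P,\cdot)$ has a unique minimum point in $T^l$, and this point is interior and nondegenerate.
\end{lemma}
\begin{proof}
If the points of an admissible set move with velocities $|\dot x_i|\le1$, then $(\dot u,\dot a)$ solves \eqref{eq:lin} with
\begin{equation}\label{eq:dot}
q=W''(u),\qquad h=-\sum_iD^2\zeta_i(a_i,\dot x_i),\qquad\xi_i=A_i\dot x_i.
\end{equation}
So $\|\dot u\|_\infty+\max|\dot a_i|\le C$.

Consider first a single point $y=p+t\nu(p)$, along a sequence $\eps\to0$ on which $(t,\lambda)$ converges. After rigid motions $p=0$, $\nu(p)=\mathbf n$, and $D\to H$ locally smoothly. The functions $u_y-b$ and $\partial_tu_y$ are bounded in $H^1\cap L^\infty$. By elliptic estimates, a subsequence of $(b,u_y,\partial_tu_y)$ converges locally in $C^1$, together with the multipliers. The limits solve the corresponding problems in $H$, and these have unique solutions. By \eqref{eq:grad}, the first two derivatives of $f$ converge. The uniform decay in Lemma~\ref{lem:loc}(a) shows that $f$ itself converges. The same argument in $H$ shows that the limits are continuous in $(t,\lambda)$. This proves the first claim.

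Next let $u$ be the solution for $X\cup\{y_1,\dots,y_l\}$. Fix $s$, let $\tilde u=u_{y_s}$, and vary $\mathbf t$ with a velocity $\tau$ such that $\max|\tau_{s'}|\le1$. By Lemma~\ref{lem:loc}(a), $u-\tilde u=O(e^{-cg})$ on $B_{g/2}(y_s)$, and the multipliers at $y_s$ differ by $O(e^{-cg})$. Subtract the two problems \eqref{eq:dot}. Then $\dot u-\dot{\tilde u}$ solves \eqref{eq:lin} for the set $\{y_s\}$, with $q=W''(\tilde u)$, with $\xi=O(e^{-cg})$, and with a bounded $h$ that is $O(e^{-cg})$ on $B_{g/2}(y_s)$. Lemma~\ref{lem:lin}(c), \eqref{eq:grad} and the first claim give, for small $\eps$,
\[
\partial_{t_s}F=f_H'(t_s)+O(e^{-cg}),\qquad(D^2_{\mathbf t}F\,\tau)_s=f_H''(t_s)\tau_s+O(e^{-cg}).
\]
Now $e^{-cg}\ll\delta^2$. Take for $\tau$ an eigenvector with $\tau_s=\max|\tau_{s'}|=1$. Lemma~\ref{lem:half} then shows that $D^2_{\mathbf t}F$ is positive definite on $T^l$. It also shows that no minimum point lies on a face of $T^l$.
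\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}\label{sub:proofA}
Fix an integer $k$ with
\begin{equation}\label{eq:k}
1.08\,\delta|D|\le kM\le1.12\,\delta|D|.
\end{equation}
Let $L=c\,\delta^{-1/N}$, with $c$ such that $k\omega_NL^N\le|D|/2$. For small $\eps$, given at most $k$ points, there is a point of $D$ at distance at least $L$ from them and from $\partial D$.

If $\partial\Omega$ is smooth, fix also integers $0\le l_1,\dots,l_n\le c'\eps^{1-N}$. Here $c'=c'(\delta,\Omega)>0$ is so small that $nc'\eps^{1-N}$ balls of radius $g^2$ cannot cover a component of $\partial D$.

Consider the separated pairs with $k$ points in $X$ and $l_i$ points of $P$ on the $i$-th component of $\partial D$. They form a compact set. It is nonempty, since the points can be inserted one at a time. By Lemma~\ref{lem:wall}, the function
\[
\Psi(X,P,\lambda)=\lambda\gamma+\min_{\mathbf t\in T^l}F(X,P,\mathbf t)
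\]
is $C^1$, and its critical points give critical points of $F+\lambda\gamma$. (If $P=\emptyset$ there is no minimum to take.) Let $(X,P,\lambda)$ maximize $\Psi$ over these pairs and over $\lambda\in\Lambda$. We show that no constraint is active.

\emph{Step 1: the multiplier.} By Lemma~\ref{lem:loc}(a), each point $y_s$ changes $\int u$ by at most $C$. Also $\int b=m|D|+o(|D|)$ as $\eps\to0$, and $\int w=M+O(\delta)$. So \eqref{eq:sup}, applied to $X$, gives for small $\eps$
\[
\frac{\partial_\lambda\Psi}{|D|}=\frac V{|\Omega|}-m-\frac{kM}{|D|}+O(\delta^2).
\]
This is positive for $m=-1.2\,\delta$ and negative for $m=-\delta$. Hence $\lambda$ is interior to $\Lambda$.

\emph{Step 2: the interior points.} Suppose that some $x\in X$ has $d(x)\le g^2$, or that $d(x)>g^2$ and $|x-x'|=g$ for some $x'\in X$. In the second case the segment $[x,x']$ is far from $\partial D$ and has distance at least $0.4g$ from all other centers. Apply Proposition~\ref{prop:attr} with the heights $\mathbf t$ that are optimal for $(X\setminus\{x\},P)$. In both cases
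\[
\Psi(X,P,\lambda)\le\Psi(X\setminus\{x\},P,\lambda)+\mathcal E-c_\Omega e^{-Cg^2}.
\]
Now move $x$ to a point at distance at least $L$ from $X\cup\partial D$, and call the new set $\tilde X$. Lemma~\ref{lem:loc}(b) and \eqref{eq:en} apply for every $\mathbf t$, and give
\[
\Psi(\tilde X,P,\lambda)\ge\Psi(X\setminus\{x\},P,\lambda)+\mathcal E-Ce^{-cL}.
\]
Since $L\gg g^2$ for small $\delta$, this contradicts maximality. So $d>g^2$ on $X$, and no constraint involving $X$ is active.

\emph{Step 3: the boundary points.} Suppose that $|p-p'|=g$ for some $p,p'\in P$. For any heights, the segment joining the two corresponding centers has length at most $1.1g$. It has distance at least $0.35g$ from the other centers and, for small $\eps$, at least $t_--1$ from $\partial D$. Use the heights that are optimal for $(X,P\setminus\{p\})$, and at $p$ the height that minimizes $f$. Proposition~\ref{prop:attr}(a) and Lemma~\ref{lem:wall} give, as $\eps\to0$,
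\[
\Psi(X,P,\lambda)\le\Psi(X,P\setminus\{p\},\lambda)+\min_Tf_H-e^{-Cg}+o(1).
\]
Move $p$ to a point of the same component at distance at least $g^2$ from $P$, and call the new set $\tilde P$. By Step 2, this point is also at distance at least $g^2$ from $X$. Lemma~\ref{lem:loc}(b) gives
\[
\Psi(X,\tilde P,\lambda)\ge\Psi(X,P\setminus\{p\},\lambda)+\min_Tf_H-Ce^{-cg^2}+o(1),
\]
which again contradicts maximality.

\emph{Step 4: counting.} We have found a solution $u$ for each choice of $(k,l_1,\dots,l_n)$. By \eqref{eq:sup}, the set $\{u>w_0(0)/2\}$ contains the centers and is contained in the cores. So if two of these solutions coincide, their centers can be matched one to one within distance $\rho$. Since $t_++\rho<g$, and the components of $\partial D$ are far apart, they have the same $(k,l_1,\dots,l_n)$. There are at least $c\,\delta|\Omega|\eps^{-N}$ choices of $k$ in \eqref{eq:k}. In the smooth case there are also at least $c'\eps^{1-N}$ choices of each $l_i$. All smallness conditions were uniform for $|V|\le V_0$. \qed

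\subsection{Arbitrary volumes: large droplets}
We now assume the hypotheses of Theorem~\ref{thm:B}. Replacing $u$ by $-u$ and $W(s)$ by $W(-s)$ if necessary, we may suppose that $\theta<\Theta_N$. Subtracting $W_*$ from $W$ only shifts $\lambda$, so we may also suppose that $W_*=0$. For small $\lambda>0$, let $m$ and $\bar m$ be the solutions of $W'=\lambda$ near $s_-$ and $s_+$.

\begin{lemma}\label{lem:back}
For small $\lambda$ and $\eps$ there is $b$, depending continuously on $\lambda$, which satisfies \textup{(H3)} with constants independent of $\lambda$ and $\eps$.
\end{lemma}
\begin{proof}
The bound on $G$ follows from \eqref{eq:tangent}. Let $\mathsf b'=-\sqrt{2G(\mathsf b)}$ and $\mathsf b(0)=0$. Then $\mathsf b\to m$ exponentially, and $\mathsf b'<0$ on $[0,\infty[$. For $0\ne\phi\in H^1_0(0,\infty)$,
\[
\int_0^\infty\phi'^2+W''(\mathsf b)\phi^2=\int_0^\infty\mathsf b'^2\big((\phi/\mathsf b')'\big)^2>0.
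\]
The essential spectrum starts at $W''(m)>0$, so this form is coercive, uniformly for $\lambda$ near $0$.

Let $b^0$ be $\mathsf b(d)$, cut off to $m$ in the region $\eps^{-1/2}\le d\le2\eps^{-1/2}$. As $\eps\to0$, it solves \eqref{eq:resc} up to an error that is $o(1)$ in $L^\infty$. Localize at scale $\eps^{-1/2}$ as in Lemma~\ref{lem:lin}(a), and use normal coordinates near $\partial D$, whose Jacobian is $1+o(1)$. This shows that $b^0$ satisfies \eqref{eq:stable}. The contraction of Proposition~\ref{prop:red}, with $X=\emptyset$, then gives a solution $b$ with $b-b^0\to0$ in $L^\infty$, and hence in $C^1$. Since $\mathsf b'(0)<0$, we get $b\le0$. Since $W'<\lambda$ just below $m$, the maximum principle gives $b\ge m$. Finally $q[b,m]\ge c$ where $d\ge C$, and barriers give the decay.
\end{proof}

We have $G(\bar m)<0$, so Theorem~\ref{thm:BL} gives a decreasing solution $U=m+w$. Put $p=-U'$. The quantity $\frac12p^2-G(U)$ decreases from $-G(U(0))\le C\lambda$ to $0$. Hence $G(U(0))<0$, and $U(0)\to s_+$ as $\lambda\to0$. Define $R$ by $U(R)=0$. From $0\le\frac12p^2-G(U)\le C\lambda$ it follows that $R\to\infty$, and that $U(R+\cdot)$ converges locally to the decreasing heteroclinic $U_*$ from $s_+$ to $s_-$. By monotonicity, $W''(U)\ge c$ for $|r-R|\ge C$. The maximum principle, applied to $\partial_1U$, now gives
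\begin{equation}\label{eq:drop}
p+|p'|\le Ce^{-c|r-R|},\qquad\int_{\R^N}p^2\asymp R^{N-1},\qquad\int_{\R^N}w\sim(s_+-s_-)\,\omega_NR^N.
\end{equation}

\begin{lemma}\label{lem:drop}
For small $\lambda>0$, \textup{(H1)} and \textup{(H2)} hold with $\rho=R+A\log R$ and $K=R^C$, where $A$, $C$ and $\kappa$ do not depend on $\lambda$.
\end{lemma}
\begin{proof}
For any fixed $A$, (H1) follows from \eqref{eq:drop} and Harnack's inequality. Take $A$ so large that $e^{-cA\log R}\le R^{-4}$ in \eqref{eq:drop}. Let $\tilde p$ be $p$ times a cutoff which equals $1$ for $|r-R|\le A\log R-1$ and is supported in $|r-R|<A\log R$. Put $Y=\R\tilde p$ and $\zeta(r)=\int_r^\infty\tilde p$, so that $\int w\Delta\zeta=-\int p\tilde p$. With $\mathcal L=-\Delta+W''(U)$ we have $\mathcal Lp=-(N-1)r^{-2}p$. Therefore
\begin{equation}\label{eq:neg}
-Q(\tilde p)\asymp R^{N-3},\qquad\|\mathcal L\tilde p\|_{L^2}^2\le CR^{N-5}.
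\end{equation}
Only the last inequality of (H2) remains. We claim that
\begin{equation}\label{eq:radial}
Q(\varphi)\ge c\|\varphi\|_{L^2}^2\qquad\text{for all radial }\varphi\perp\tilde p.
\end{equation}
If not, along a sequence $\lambda\to0$ there are such $\varphi$ with $\|\varphi\|_{L^2}^2=R^{N-1}$ and $Q(\varphi)\le o(R^{N-1})$. A subsequence of $\varphi(R+\cdot)$ converges weakly in $H^1_{\rm loc}(\R)$ to some $\varphi_*\perp U_*'$ with $\int_\R\varphi_*'^2+W''(U_*)\varphi_*^2\le0$. As $U_*'$ has one sign, this form is nonnegative and vanishes only on $\R U_*'$. So $\varphi_*=0$. But then $Q(\varphi)\ge cR^{N-1}$, because $W''(U)\ge c$ for $|r-R|\ge C$. This contradiction proves \eqref{eq:radial}.

Let $\phi\perp Y,\nabla\zeta$ and expand it in spherical harmonics. A coefficient $\varphi(r)$ of degree $i$ contributes $Q(\varphi)+i(i+N-2)\int\varphi^2/r^2$ to $Q(\phi)$. For $i\le1$ we have $\varphi\perp\tilde p$, and \eqref{eq:radial} applies. For $i\ge2$ write $\varphi=\tau p+\varphi^\perp$ with $\varphi^\perp\perp\tilde p$. Then $\|\tau p\|_{L^2}^2\le C\int_{B_\rho}\varphi^2$, and $p$ is in the kernel of the form $Q(\varphi)+(N-1)\int\varphi^2/r^2$. So the contribution is at least
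\[
Q(\varphi^\perp)+\int\frac{\varphi^2}{r^2}\ge c\|\varphi^\perp\|_{L^2}^2+\frac c{R^2}\|\tau p\|_{L^2}^2\ge\frac c{R^2}\|\varphi\|_{L^2}^2+c\int_{|x|>\rho}\varphi^2,
\]
where we used $\int_{|x|>\rho}p^2\le R^{-2}\|p\|_{L^2}^2$. Summing, and combining with $Q(\phi)\ge\|\phi\|^2-C\|\phi\|_{L^2}^2$, we obtain (H2).
\end{proof}

Fix a small $\lambda_1>0$, with the corresponding $R,\rho,\zeta,Y$, and put
\[
\ell=e^{-R^{1/4}},\qquad\Lambda=[\lambda_1-\ell,\lambda_1+\ell],\qquad g=R^{1/2}.
\]
On $\Lambda$ we use the family of profiles given by Lemma~\ref{lem:cont}. The potential $W''(U)$ varies by at most $R^C\ell$ along it, so \eqref{eq:neg} and \eqref{eq:radial} persist. A dot now denotes $\partial_\lambda$.

\begin{lemma}\label{lem:mass}
For large $R$ we have $\int\dot w\le-cR^{N+1}$ on $\Lambda$.
\end{lemma}
\begin{proof}
We have $\mathcal L\dot w=h$, where $h=1-\dot mW''(U)$ and $\dot m=1/W''(m)$. Since $|h|\le Cw$, we have $\int(|h|+h^2)\le CR^N$. Integrating the equation gives $\int W''(U)\dot w=\int h$, and so $\int\dot w=\int h\dot w+O(R^N)$. Moreover $\int h\tilde p\ge cR^{N-1}$, because $\int_\R W''(U_*)U_*'=0$.

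Let $\Xi(\varphi)=2\int h\varphi-Q(\varphi)$. For $\phi\in Y$ we have $\Xi(\dot w+\phi)=\int h\dot w-Q(\phi)\ge\int h\dot w$. Given $\tau>0$, choose $\phi$ so that $\dot w+\phi=-\tau\tilde p+\varphi$ with $\varphi\perp\tilde p$. By \eqref{eq:neg} and \eqref{eq:radial},
\begin{align*}
\int h\dot w&\le-2\tau\int h\tilde p-\tau^2Q(\tilde p)+2\int(h+\tau\mathcal L\tilde p)\varphi-Q(\varphi)\\
&\le-c\tau R^{N-1}+C\tau^2R^{N-3}+CR^N.
\end{align*}
It remains to take for $\tau$ a small multiple of $R^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
Constants may now depend on $\theta$ and $\Omega$. We choose first $R$ large and then $\eps$ small. Let $k_0=(\gamma-m|D|)/\int w$, evaluated at $\lambda_1$. By \eqref{eq:drop}, $k_0\omega_NR^N/|D|\to\theta$ as $R\to\infty$. We consider the integers $k\in[k_0,(1+\ell)k_0]$. There are at least $c\,\ell R^{-N}|D|$ of them. Let $\mathcal C_k$ be the compact space of $k$-point sets with gap $g$, and let $\Phi(X,\lambda)=F(X)+\lambda\gamma$.

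\emph{Step 1: the multiplier.} Let $X\in\mathcal C_k$. The derivative $\dot u_X$ solves \eqref{eq:lin} with $q=W''(u_X)$, $h=1$ and $\xi=0$. By \eqref{eq:sup} and Lemma~\ref{lem:cont}, the function $\dot m\,(d\wedge1)+\sum_{i\ge1}\chi_i\dot w_i\in H_X$ solves the same problem up to an error of $H^{-1}$ norm at most $(R^Ce^{-cg}+o(1))|D|^{1/2}$, as $\eps\to0$. Lemmas~\ref{lem:lin}(b) and~\ref{lem:mass} give
\[
\partial_\lambda^2\Phi=-\int\dot u_X\ge ckR^{N+1}-C|D|\ge cR|D|.
\]
By \eqref{eq:sup} and the choice of $k$, we also have $|\partial_\lambda\Phi(X,\lambda_1)|\le C\ell|D|$. So $\Phi(X,\cdot)$ has a unique minimum point $\lambda(X)$. It is interior to $\Lambda$, it is a $C^1$ function of $X$, and
\begin{equation}\label{eq:convex}
\Phi(X,\lambda)-\Phi(X,\lambda(X))\ge|D|\,(\lambda-\lambda(X))^2\qquad\text{on }\Lambda.
\end{equation}

\emph{Step 2: the interaction energy.} Let $\lambda_k^*$ minimize $\Phi_k(\lambda)=J(b)+k\mathcal E+\lambda\gamma$ on $\Lambda$. Repeated use of Proposition~\ref{prop:attr} gives $\Phi(X,\cdot)\le\Phi_k$ for $X\in\mathcal C_k$. Hence
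\[
I_k:=\Phi_k(\lambda_k^*)-\max_{X\in\mathcal C_k}\Phi(X,\lambda(X))\ge0.
\]
Choose $\eta>0$ with $(1+\eta)^N\theta<\Theta_N$, and a periodic packing of density larger than $(1+\eta)^N\theta$. For large $R$ and small $\eps$, it provides $k$ disjoint balls of radius $(1+\eta)\rho$ in $D$. Their centers have gap $\eta\rho$. So $\mathcal C_k$ is nonempty, and \eqref{eq:en} gives
\begin{equation}\label{eq:Ik}
0\le I_k\le e^{-cR}|D|.
\end{equation}

\emph{Step 3: most maximizers are interior.} Let $X$ be a maximizer in $\mathcal C_k$, where $k-1\ge k_0$. Call $k$ \emph{bad} if equality holds somewhere in \eqref{eq:gap}. In that case let $y\in X$ be a point involved in the equality; otherwise take any $y\in X$. Let $X'=X\setminus\{y\}$ and $\lambda'=\lambda(X')$. If $|x-y|=2\rho+g$, then $[x,y]$ has distance at least $g/2$ from $\partial D$ and from the other cores. So Proposition~\ref{prop:attr} gives
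\[
\Phi(X,\lambda(X))\le\Phi(X,\lambda')\le\Phi(X',\lambda')+\mathcal E(\lambda')-\sigma_k,
\]
where $\sigma_k=e^{-Cg}$ if $k$ is bad and $\sigma_k=0$ otherwise. We also have $\Phi_k(\lambda_k^*)\ge\Phi_{k-1}(\lambda_{k-1}^*)+\mathcal E(\lambda_k^*)$. Therefore
\[
I_k\ge I_{k-1}+\sigma_k-|\mathcal E(\lambda_k^*)-\mathcal E(\lambda')|.
\]

At $\lambda=\lambda_k^*$ the left side of \eqref{eq:convex} is at most $I_k$. At $\lambda=\lambda'$ it is at most $2\max_\Lambda|F(X)-F(X')|$, which is at most $R^C$ by Lemma~\ref{lem:loc}(b) and \eqref{eq:en}. So \eqref{eq:Ik} gives $|\lambda_k^*-\lambda'|\le e^{-cR}$ for small $\eps$. Since $|\mathcal E'|\le R^C$, we conclude that
\[
I_k\ge I_{k-1}+\sigma_k-e^{-cR}.
\]
Sum over $k$ and use \eqref{eq:Ik}. The number of bad $k$ is at most $Ce^{Cg-cR}|D|$. For large $R$ this is a small fraction of $\ell R^{-N}|D|$.

\emph{Step 4: counting.} If $k$ is not bad, then $(X,\lambda(X))$ is a critical point of $\Phi$, and $u_X$ gives a solution of \PV. The set $\{u_X>s_+/2\}$ contains $X$ and is contained in the cores. Since the centers are more than $2\rho$ apart, $u_X$ determines $k$. We have thus found at least $c\,\ell R^{-N}|\Omega|\,\eps^{-N}$ distinct solutions, with $R$ independent of $\eps$. \qed

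\appendix
\section{Auxiliary results: nondegenerate ground states}
\begin{proposition}\label{prop:generic}
Condition \eqref{eq:ND} holds for \eqref{eq:quartic}. It is stable under small $C^3$ perturbations that preserve \eqref{eq:W1}. If $W\in C^3$ satisfies \eqref{eq:W1} and \eqref{eq:W2}, there are arbitrarily small $\chi\in C^3$, supported in $[0,s_0]$, such that $W+\chi$ satisfies \eqref{eq:ND}.
\end{proposition}
\begin{proof}
For \eqref{eq:quartic} we have $W'(s)=4s(s-a)(s-s_0)$ with $0<a<s_0/2$. After scaling, the equation becomes $-\Delta v=-v^3+v^2-\sigma v$, where $\sigma=as_0/(a+s_0)^2\in\left]0,\frac29\right[$. For such $\sigma$ and all $N\ge2$, it has a nondegenerate ground state by \cite[Theorem 2]{LRN}.

In general, let $w$ be a ground state. Since $w'<0$, the kernel on spherical harmonics of degree one is spanned by the $\partial_iw$, and the kernel on higher degrees is trivial. So only the radial kernel matters. Stability then follows from the implicit function theorem, as in Lemma~\ref{lem:cont}.

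For the last claim, let $\mathcal X$ be the space of $C^3$ functions supported in $[0,s_0]$, and fix $p>N$. Consider the $C^1$ map
\[
(H^2\cap W^{2,p})_{\rm rad}\times\mathcal X\to(L^2\cap L^p)_{\rm rad},\qquad(w,\chi)\mapsto-\Delta w+(W+\chi)'(w).
\]
Its derivative in $w$ is Fredholm of index zero. Let $(w,\chi)$ be a zero such that $w$ is a ground state with $w<s_0$. A radial $\phi$ orthogonal to the range of the full derivative satisfies $\int\phi\,\tilde\chi'(w)=0$ for all $\tilde\chi\in\mathcal X$. The restriction of $\tilde\chi'$ to $\left]0,w(0)\right[$ can be any test function, and $w$ is strictly decreasing. Hence $\phi=0$, and the map is a submersion near every such zero.

Near these points the zero set is therefore a manifold, and its projection to $\mathcal X$ is Fredholm of index zero. By the Sard--Smale theorem \cite{Sm}, for a dense set of $\chi$ every ground state of $W+\chi$ with $w<s_0$ has trivial radial kernel. Such a ground state exists by Theorem~\ref{thm:BL}.
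\end{proof}

\begin{thebibliography}{99}
\bibitem{AF} N.~D. Alikakos and G. Fusco, \emph{Slow dynamics for the Cahn--Hilliard equation in higher space dimensions: the motion of bubbles}, Arch. Rational Mech. Anal. 141 (1998), 1--61.
\bibitem{ANP} J.~H. Andrade, S. Nardulli and R. Ponciano, \emph{Survey on topological methods for Allen--Cahn equations and systems}, arXiv:2604.23920.
\bibitem{AWZ} W. Ao, J. Wei and J. Zeng, \emph{An optimal bound on the number of interior spike solutions for the Lin--Ni--Takagi problem}, J. Funct. Anal. 265 (2013), 1324--1356.
\bibitem{BF} P.~W. Bates and G. Fusco, \emph{Equilibria with many nuclei for the Cahn--Hilliard equation}, J. Differential Equations 160 (2000), 283--356.
\bibitem{BNOP} V. Benci, D. Corona, S. Nardulli, L.~E. Osorio Acevedo and P. Piccione, \emph{Lusternik--Schnirelman and Morse theory for the Van der Waals--Cahn--Hilliard equation with volume constraint}, arXiv:2007.07024.
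\bibitem{BNP} V. Benci, S. Nardulli and P. Piccione, \emph{Multiple solutions for the van der Waals--Allen--Cahn--Hilliard equation with a volume constraint}, arXiv:1907.12689.
\bibitem{BGK} H. Berestycki, T. Gallou\"et and O. Kavian, \emph{\'Equations de champs scalaires euclidiens non lin\'eaires dans le plan}, C. R. Acad. Sci. Paris 297 (1983), 307--310.
\bibitem{BL} H. Berestycki and P.-L. Lions, \emph{Nonlinear scalar field equations, I}, Arch. Rational Mech. Anal. 82 (1983), 313--345.
\bibitem{CPS} G. Cerami, D. Passaseo and S. Solimini, \emph{Infinitely many positive solutions to some scalar field equations with nonsymmetric coefficients}, Comm. Pure Appl. Math. 66 (2013), 372--413.
\bibitem{CNOOP} D. Corona, S. Nardulli, R. Oliver-Bonafoux, G. Orlandi and P. Piccione, \emph{Multiplicity results for mass constrained Allen--Cahn equations on Riemannian manifolds with boundary}, arXiv:2401.17847.
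\bibitem{DY} E.~N. Dancer and S. Yan, \emph{On the superlinear Lazer--McKenna conjecture}, J. Differential Equations 210 (2005), 317--351; Part II, Comm. Partial Differential Equations 30 (2005), 1331--1358.
\bibitem{FW} A.~J. Fern\'andez and T. Weth, \emph{The nonlinear Schr\"odinger equation in the half-space}, arXiv:2008.00193.
\bibitem{GNN1} B. Gidas, W.-M. Ni and L. Nirenberg, \emph{Symmetry and related properties via the maximum principle}, Comm. Math. Phys. 68 (1979), 209--243.
\bibitem{GNN2} B. Gidas, W.-M. Ni and L. Nirenberg, \emph{Symmetry of positive solutions of nonlinear elliptic equations in $\R^n$}, Adv. in Math. Suppl. Stud. 7A, Academic Press, 1981, 369--402.
\bibitem{GT} D. Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.
\bibitem{GW} C. Gui and J. Wei, \emph{Multiple interior peak solutions for some singularly perturbed Neumann problems}, J. Differential Equations 158 (1999), 1--27.
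\bibitem{LRN} M. Lewin and S. Rota Nodari, \emph{The double-power nonlinear Schr\"odinger equation and its generalizations: uniqueness, non-degeneracy and applications}, Calc. Var. Partial Differential Equations 59 (2020); arXiv:2006.02809.
\bibitem{LNW} F.-H. Lin, W.-M. Ni and J. Wei, \emph{On the number of interior peak solutions for a singularly perturbed Neumann problem}, Comm. Pure Appl. Math. 60 (2007), 252--281.
\bibitem{Sm} S. Smale, \emph{An infinite dimensional version of Sard's theorem}, Amer. J. Math. 87 (1965), 861--866.
\bibitem{WW} J. Wei and M. Winter, \emph{Solutions for the Cahn--Hilliard equation with many boundary spike layers}, Proc. Roy. Soc. Edinburgh Sect. A 131 (2001), 185--204.
\end{thebibliography}

\end{document}
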